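\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
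\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\rd}[1]{{}^{\vee}\!#1}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Twisted module traces on arbitrary tensor ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shibata and Shimizu described the twisted module traces on projective modules over a finite-dimensional pivotal quasi-Hopf algebra by means of cointegrals. We classify such traces on every tensor ideal of a tensor category with enough projectives, for every twisting object. If the ideal is closed under extensions, the traces twisted by simple objects are dual to the socle of Rickard's idempotent module. It follows that they always exist and that, for a two-sided ideal, they form an infinite-dimensional space unless the ideal is the projective ideal or the whole category. For a finite group, every extension-closed ideal has a non-zero untwisted trace. For a small quantum group, the ideal of modules of complexity at most $r$ has one exactly when $r$ is even, in the range where this ideal is neither of the two extreme ones. For symplectic fermions, we determine the untwisted traces on all ideals defined by supports.
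\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The categorical trace of a pivotal tensor category vanishes on every proper tensor ideal. Modified traces \cite{GKP11,GPV13} replace it on such an ideal and, in a ribbon category, each of them yields an invariant of links. One therefore wishes to know all modified traces on a given ideal. For the ideal of projective objects, the answer comes from integral theory. After the work \cite{BBG21,FG18} on Hopf algebras, Shibata and Shimizu \cite[Theorem 7.5]{SS20} considered a finite-dimensional pivotal quasi-Hopf algebra $H$ with modular function $\mu$. They identified the $\mu$-twisted module traces on projective $H$-modules with the $\mu$-symmetrized cointegrals on $H$, which form a line (see also \cite{BGR20} for the unimodular case). The projective ideal is now understood in much greater generality. Pivotal tensor categories with enough projectives are treated in \cite{GKP22}, and finite tensor categories are treated through the Nakayama functor in \cite{SS23,SW23}.

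Much less is known about other ideals. Traces on an ideal generated by one object are governed by the ambidexterity condition of \cite{GKP11,GPV13,GKP13}, which can fail. Particular traces have been constructed from trace tuples \cite{GKP22} and by pulling back the trace on projective objects along a tensor functor \cite{FG18}. Berger, Gainutdinov and Runkel \cite{BGR23} used the latter method for symplectic fermions, and obtained link invariants that see more than those from the two extreme ideals. Heidersdorf and Wenzl \cite{HW19} proved existence on all ideals of a category whose objects and morphisms all lift to a discrete valuation ring, such as a category of tilting modules. For a general ideal, the space of traces is dual to an admissible skein module \cite{CGP23}; see also \cite{RST24,BJK26}. To our knowledge, this space has not been computed for any general class of ideals that are not generated by one object.

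In this paper, we remove the restriction to projective objects. Let $\cC$ be a tensor category with enough projectives over a field. It need not be finite or pivotal. For every non-zero right ideal $\cI$ and every object $D$, we identify the space $\Tr(\cI,D)$ of $D$-twisted module traces on $\cI$ with a space of cointegrals relative to $\cI$ (Theorem~\ref{thm:main}). The answer has a closed form if $\cI$ is closed under extensions. There is then an ind-object $E$, a minimal form of Rickard's idempotent module \cite{Ric97}, such that
\begin{equation}\label{eq:intro-socle}
  \Tr(\cI,D)\cong\Hom(\rd{D},E)^*
\end{equation}
for all simple objects $D$ (Theorem~\ref{thm:socle}). For the projective ideal of a quasi-Hopf algebra, the socle of $E$ is the line of right integrals, and \eqref{eq:intro-socle} gives back the line of traces found in \cite{SS20}. This uniqueness turns out to be exceptional. For a two-sided extension-closed ideal, we prove
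\begin{equation*}
  \sum_{D\text{ simple}}\dim\Tr(\cI,D)=
  \begin{cases}
    1 & \text{if $\cI$ is the projective ideal or $\cC$},\\
    \infty & \text{otherwise}
  \end{cases}
\end{equation*}
(Theorem~\ref{thm:infinite}). Without closure under extensions, the sum can be zero (Proposition~\ref{prop:no-trace}).

We then study the untwisted traces, which are the ones used in topology. For a proper extension-closed ideal, they are dual to the endomorphisms of degree $-1$ of the unit object in the Verdier quotient $D^b(\cC)/\gen{\cI}$ (Theorem~\ref{thm:verdier}). This can often be computed as local cohomology of the cohomology ring (Theorem~\ref{thm:local}). We give three applications. For a finite group, every non-zero extension-closed ideal has a non-zero modified trace (Corollary~\ref{cor:groups}). For a small quantum group with nilpotent cone $\mathcal{N}$ and $0<r<\dim\mathcal{N}$, the space of modified traces on modules of complexity at most $r$ is zero for odd $r$ and infinite-dimensional for even $r$ (Corollary~\ref{cor:quantum}). For symplectic fermions, we decide for every support condition whether the corresponding ideal has a non-zero modified trace (Theorem~\ref{thm:fermions}).

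The plan of the paper is the following. Section~\ref{sec:prelim} fixes our conventions. In Section~\ref{sec:coint}, we introduce relative cointegrals and prove the classification for arbitrary ideals. Section~\ref{sec:ext} treats extension-closed ideals and explains the relation to \cite{SS20}. In Section~\ref{sec:derived}, we pass to the derived category and prove the existence theorem for finite groups. Section~\ref{sec:local} contains the computations by local cohomology and ends with the questions that we leave open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}

Let $k$ be a field. Throughout, $\cC$ is a \emph{tensor category with enough projectives}. By this we mean an essentially small $k$-linear abelian rigid monoidal category with bilinear tensor product, finite-dimensional Hom-spaces, objects of finite length, enough projectives, and a simple unit object $\one$ with $\End(\one)=k$. The tensor product is exact, the projective objects coincide with the injective ones, and they absorb tensor products on both sides \cite[Sections 4.2 and 6.1]{EGNO15}. We write $\cP$ for the full subcategory of projective objects, and $0\to K_0\to P_0\to\one\to0$ for a projective cover of $\one$.

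We suppress associators and the canonical isomorphisms $(X\otimes Y)^\vee\cong Y^\vee\otimes X^\vee$. As in \cite{SS20}, the left dual $X^\vee$ comes with $\ev_X:X^\vee\otimes X\to\one$ and $\coev_X:\one\to X\otimes X^\vee$, and $\rd{X}$ is the right dual.

The ind-completion $\Ind(\cC)$ is a Grothendieck category in which each object is the directed union of its subobjects of finite length. If $\cC$ consists of the finite-dimensional modules over a finite-dimensional algebra, then $\Ind(\cC)$ consists of all modules. Objects of $\cP$ remain projective and injective in $\Ind(\cC)$. Directed unions of injective objects are injective, and $\Ext^1(X,-)$ commutes with directed unions for $X\in\cC$. There is a natural isomorphism
\begin{equation}\label{eq:adj}
  \Hom(X,M\otimes D)\cong\Hom(X\otimes\rd{D},M)
  \qquad(X,D\in\cC,\ M\in\Ind(\cC)),
\end{equation}
and, by exactness, the same holds for $\Ext^1$.

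\subsection{Tensor ideals}

A \emph{right ideal} is a full subcategory $\cI\subset\cC$ that is closed under finite direct sums, direct summands, and the functors $(-)\otimes X$ for $X\in\cC$. \emph{All ideals are assumed to be non-zero.} We call $\cI$ \emph{two-sided} if it is also closed under $X\otimes(-)$, \emph{proper} if $\cI\ne\cC$, and \emph{extension-closed} if it contains every extension of two of its objects.

\begin{lemma}\label{lem:ideal}
Let $\cI$ be a right ideal.
\begin{enumerate}
\item $\cI$ contains $\cP$.
\item If $0\to X\to Q\to Y\to0$ is exact and $Q\in\cP$, then $X\in\cI$ if and only if $Y\in\cI$.
\item If $\cI$ is two-sided and $X\in\cI$, then $\rd{X}\in\cI$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $0\ne X\in\cI$, the evaluation $X\otimes\rd{X}\to\one$ is an epimorphism. It splits after tensoring on the right with a projective object.

(2) Schanuel's lemma gives $X\oplus(Y\otimes P_0)\cong(Y\otimes K_0)\oplus Q$. Thus $Y\in\cI$ implies $X\in\cI$. The converse follows in the same way from an injective hull of $\one$.

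(3) The object $\rd{X}$ is a retract of $\rd{X}\otimes X\otimes\rd{X}$.
\end{proof}

By (2), a right ideal is extension-closed if and only if its image in the stable category is a thick triangulated subcategory. These are the ideals studied in support theory.

\subsection{Twisted module traces}

For $f:V\otimes X\to W\otimes X^{\vee\vee}$, we set
\begin{equation*}
  \ptr_X(f)=(\id_W\otimes\ev_{X^\vee})(f\otimes\id_{X^\vee})(\id_V\otimes\coev_X):V\to W.
\end{equation*}

\begin{definition}
Let $\cI$ be a right ideal and $D\in\cC$. A \emph{$D$-twisted module trace} on $\cI$ is a family of linear maps $\mt_P:\Hom(P,D\otimes P^{\vee\vee})\to k$, indexed by $P\in\cI$, such that
\begin{align}
  \label{eq:cyc} \mt_P(fh)&=\mt_Q\big((\id_D\otimes h^{\vee\vee})f\big)
  &&(h:P\to Q,\ f:Q\to D\otimes P^{\vee\vee}),\\
  \label{eq:ptr} \mt_{P\otimes X}(f)&=\mt_P(\ptr_X(f))
  &&(f:P\otimes X\to D\otimes P^{\vee\vee}\otimes X^{\vee\vee})
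\end{align}
for all $P,Q\in\cI$ and $X\in\cC$. We write $\Tr(\cI,D)$ for the space of such families. A \emph{modified trace} is an element of $\Tr(\cI,\one)$.
\end{definition}

The use of the double dual follows \cite{SS23}. A pivotal structure identifies $P^{\vee\vee}$ with $P$, and the definition then becomes that of \cite[Definition 7.1]{SS20}. For $D=\one$, it becomes that of a right trace in \cite{GPV13}.

\section{Cointegrals relative to an ideal}\label{sec:coint}

\subsection{The universal trace}

For a right ideal $\cI$ and $D\in\cC$, we consider the coend
\begin{equation*}
  T_{\cI}(D)=\int^{P\in\cI}\Hom(P,D)\otimes_k\Hom(\one,P).
\end{equation*}
It is spanned by bilinear symbols $[g,a]$, where $a:\one\to P$, $g:P\to D$ and $P\in\cI$. The relations are $[gh,a]=[g,ha]$ for morphisms $h$ in $\cI$. In particular, $T_{\cI}(D)$ commutes with directed unions of ideals.

The next lemma is an algebraic form of the duality between traces and skeins in a disc \cite[Theorem 3.1]{CGP23}, with the disc cut in two as in \cite{RST24}. The linear form attached to a trace in its proof also occurs in the uniqueness theorem of \cite{GKP22}.

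\begin{lemma}\label{lem:coend}
There is an isomorphism $T_{\cI}(D)^*\cong\Tr(\cI,D)$. It sends $\beta$ to the family
\begin{equation}\label{eq:t-from-beta}
  \mt_P(f)=\beta[f^\flat,\coev_P],
\end{equation}
where $f^\flat=(\id_D\otimes\ev_{P^\vee})(f\otimes\id_{P^\vee})$ for any morphism $f$ with target $D\otimes P^{\vee\vee}$.
\end{lemma}
\begin{proof}
The formula makes sense because $P\otimes P^\vee\in\cI$. For $h$ and $f$ as in \eqref{eq:cyc}, we have
\begin{align*}
  [(fh)^\flat,\coev_P]&=[f^\flat,(h\otimes\id)\coev_P]\\
  &=[f^\flat,(\id\otimes h^\vee)\coev_Q]
  =[((\id_D\otimes h^{\vee\vee})f)^\flat,\coev_Q].
\end{align*}
For $f$ as in \eqref{eq:ptr}, put $c=\id_P\otimes\coev_X\otimes\id_{P^\vee}$. Then $\coev_{P\otimes X}=c\circ\coev_P$ and $f^\flat c=\ptr_X(f)^\flat$. Hence \eqref{eq:t-from-beta} defines an element of $\Tr(\cI,D)$.

Conversely, given $\mt\in\Tr(\cI,D)$, put $\beta[g,a]=\mt_P(g\otimes a^{\vee\vee})$. This respects the relations of $T_{\cI}(D)$, by \eqref{eq:cyc} for $f=g\otimes a^{\vee\vee}$. The two constructions are mutually inverse. Indeed,
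\begin{equation*}
  [(g\otimes a^{\vee\vee})^\flat,\coev_P]=[g,(\id_P\otimes a^\vee)\coev_P]=[g,a].
\end{equation*}
In the other direction, $(\coev_P)^{\vee\vee}=\coev_{P^{\vee\vee}}$, so that \eqref{eq:ptr} and the zigzag identities give
\begin{equation*}
  \mt_{P\otimes P^\vee}(f^\flat\otimes\coev_{P^{\vee\vee}})
  =\mt_P\big((f^\flat\otimes\id)(\id_P\otimes\coev_{P^\vee})\big)=\mt_P(f).\qedhere
\end{equation*}
\end{proof}

Closure under direct sums is not part of the definition of an ideal in \cite{GPV13}. This makes no difference: the above proof does not use it, and the coend is unchanged when direct sums are adjoined.

\subsection{The classification}

For a finite-dimensional Hopf algebra $H$, the counit $H\to k$ approximates the unit object by a projective one, and the line of cointegrals is dual to the line $\Hom_H(k,H)$ of integrals. We imitate this for a general ideal.

\begin{definition}
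An \emph{$\cI$-presentation} of $D\in\cC$ is an exact sequence $0\to K\to E\to D\to0$ in $\Ind(\cC)$ such that:
\begin{itemize}
\item[(P1)] every morphism from an object of $\cC$ to $E$ factors through an object of $\cI$;
\item[(P2)] every morphism from an object of $\cI$ to $D$ lifts to $E$.
\end{itemize}
\end{definition}

The unit object always has an $\cI$-presentation. One may take for $E$ the direct sum of the sources of all morphisms $P\to\one$, with $P$ in a skeleton of $\cI$. If $\cI$ is generated by one object $X$, one may take the evaluation $X\otimes\rd{X}\to\one$, as in the theory of relative projectivity \cite{CP96}.

\begin{lemma}\label{lem:tensor}
If $0\to K\to E\to\one\to0$ is an $\cI$-presentation, then so is $0\to K\otimes D\to E\otimes D\to D\to0$ for every $D\in\cC$.
\end{lemma}
\begin{proof}
We use \eqref{eq:adj}. A morphism $X\to E\otimes D$ corresponds to a morphism $X\otimes\rd{D}\to E$. If the latter factors through $P\in\cI$, the former factors through $P\otimes D\in\cI$. A morphism $P\to D$ with $P\in\cI$ corresponds to a morphism $P\otimes\rd{D}\to\one$, and a lift of the latter gives a lift of the former.
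\end{proof}

\begin{definition}
Fix an $\cI$-presentation $0\to K\to E\to\one\to0$. Let $N(D)\subset\Hom(\one,E\otimes D)$ be the subspace of the morphisms $\one\to K\otimes D$ that factor through an object of $\cI$. A \emph{$D$-twisted cointegral relative to $\cI$} is a linear form on $\Hom(\one,E\otimes D)$ that vanishes on $N(D)$.
\end{definition}

\begin{theorem}\label{thm:main}
For every right ideal $\cI$ and every $D\in\cC$, we have
\begin{equation*}
  T_{\cI}(D)\cong\Hom(\one,E\otimes D)/N(D).
\end{equation*}
Thus $\Tr(\cI,D)$ is isomorphic to the space of $D$-twisted cointegrals relative to $\cI$. The trace corresponding to a cointegral $\lambda$ is
\begin{equation*}
  \mt_P(f)=\lambda(\tilde f\circ\coev_P),
\end{equation*}
where $\tilde f:P\otimes P^\vee\to E\otimes D$ is any lift of $f^\flat$.
\end{theorem}
\begin{proof}
Write $p:E\otimes D\to D$ for the projection. By Lemma~\ref{lem:tensor}, every $g:P\to D$ with $P\in\cI$ has a lift $\tilde g$ along $p$. Two lifts differ by a morphism $P\to K\otimes D$. Hence
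\begin{equation*}
  \phi:T_{\cI}(D)\to\Hom(\one,E\otimes D)/N(D),\qquad[g,a]\mapsto\tilde ga
\end{equation*}
is a well-defined linear map.

Conversely, write $x:\one\to E\otimes D$ as $x=ua$ with $a:\one\to P$ and $P\in\cI$, and put $\psi(x)=[pu,a]$. To see that this is independent of the factorization, take the direct sum of two factorizations. It is then enough to show that $ua=0$ implies $[pu,a]=0$. If $ua=0$, then $u$ factors through the cokernel of $a$. By (P1) applied to this cokernel, we get $u=u'h$ for some $h:P\to P'$ with $P'\in\cI$ and $ha=0$. Therefore $[pu,a]=[pu',ha]=0$.

Taking direct sums also shows that $\psi$ is linear. It vanishes on $N(D)$, because $p$ vanishes on $K\otimes D$. The induced map on the quotient is inverse to $\phi$ by construction. The remaining assertions follow from Lemma~\ref{lem:coend}.
\end{proof}

\section{Extension-closed ideals}\label{sec:ext}

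\subsection{Minimal presentations}

We call an $\cI$-presentation $0\to K\to E\to\one\to0$ \emph{minimal} if $\Ext^1(P,K)=0$ for all $P\in\cI$ and $K$ has no non-zero injective subobject. In the stable category, $E$ is then the idempotent object that Rickard \cite{Ric97} attached to a thick tensor ideal. We construct it by universal extensions, following the method of Eklof and Trlifaj \cite{ET01}.

\begin{lemma}\label{lem:minimal}
If $\cI$ is an extension-closed right ideal, then $\one$ has a minimal $\cI$-presentation.
\end{lemma}
\begin{proof}
We construct a chain $K_0\subset K_1\subset\cdots$ in $\Ind(\cC)$. Given $K_n$, let $Y_n=\bigoplus_{(P,\xi)}P$, where $P$ runs through a skeleton of $\cI$ and $\xi\in\Ext^1(P,K_n)$. Let $0\to K_n\to K_{n+1}\to Y_n\to0$ be the extension whose restriction to the summand $(P,\xi)$ is $\xi$. Then $\Ext^1(P,K_n)\to\Ext^1(P,K_{n+1})$ is zero. Hence $K=\bigcup_nK_n$ satisfies $\Ext^1(P,K)=0$ for all $P\in\cI$.

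Let $E_n$ be the pushout of $P_0\leftarrow K_0\to K_n$, and let $E=\bigcup_nE_n$. We obtain an exact sequence $0\to K\to E\to\one\to0$. It satisfies (P2) by the vanishing of $\Ext^1$.

For (P1), we show by induction that each finite-length subobject of $E_n$ lies in a subobject of $E_n$ belonging to $\cI$. This is clear for $E_0=P_0$. Let $X\subset E_{n+1}$ have finite length. After enlarging $X$, we may assume that its image in $E_{n+1}/E_n=Y_n$ is a finite subsum $P$. Choose $Q\subset E_n$ with $Q\in\cI$ and $X\cap E_n\subset Q$. Then $(X+Q)/Q\cong P$, so $X+Q\in\cI$.

Finally, Zorn's lemma gives a maximal injective subobject $J$ of $K$. It is a direct summand of both $K$ and $E$. Thus $0\to K/J\to E/J\to\one\to0$ retains the properties proved above, and it is minimal.
\end{proof}

\subsection{Existence and non-uniqueness}

\begin{theorem}\label{thm:socle}
Let $\cI$ be an extension-closed right ideal, and let $0\to K\to E\to\one\to0$ be a minimal $\cI$-presentation. For every simple object $D$, we have
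\begin{equation*}
  \Tr(\cI,D)\cong\Hom(\rd{D},E)^*.
\end{equation*}
In particular, $\Tr(\cI,D)\ne0$ for some simple object $D$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:adj}, we need to prove $N(D)=0$. An element of $N(D)$ corresponds to a composite $\rd{D}\to P\to K$ with $P\in\cI$. Embed $P$ in some $Q\in\cP$. Then $Q/P\in\cI$ by Lemma~\ref{lem:ideal}, so $P\to K$ extends to $Q$.

Suppose that the composite is non-zero. It is a monomorphism, since $\rd{D}$ is simple. The object $Q$ contains an injective hull of $\rd{D}$. As $\rd{D}$ is essential in this hull, the hull embeds in $K$. This contradicts minimality.

The last assertion holds because $E$ has a simple subobject.
\end{proof}

\begin{theorem}\label{thm:infinite}
Let $\cI$ be a two-sided extension-closed ideal. The sum of $\dim\Tr(\cI,D)$ over the isomorphism classes of simple objects $D$ is $1$ if $\cI=\cP$ or $\cI=\cC$, and is infinite otherwise. In the latter case, if $\cC$ is finite, then $\Tr(\cI,D)$ is infinite-dimensional for some simple $D$.
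\end{theorem}
\begin{proof}
For $\cI=\cC$, we take $E=\one$ in Theorem~\ref{thm:socle}. For $\cI=\cP$, we take $E=P_0$. This is an indecomposable injective object, so its socle is simple. The endomorphism ring of the socle is the residue ring of the local ring $\End(P_0)$, which is $k$. In both cases the sum is $1$.

Now suppose that the sum is finite, and take a minimal presentation. By Theorem~\ref{thm:socle}, the socle of $E$ has finite length. Since $E$ embeds in the injective hull of its socle, we have $E\in\cC$. By (P1), we then have $E\in\cI$.

Consider $Y=K\otimes\rd{E}$. It belongs to $\cI$ by Lemma~\ref{lem:ideal} (3), and $\Ext^1(P,Y)=0$ for all $P\in\cI$ by \eqref{eq:adj}. By Lemma~\ref{lem:ideal} (2), an embedding of $Y$ in an object of $\cP$ therefore splits. Hence $Y\in\cP$.

By \eqref{eq:adj}, the inclusion $K\to E$ factors through $Y\otimes E$, which is injective. It thus extends to an injective hull $J$ of $K$. The extension is a monomorphism because $K$ is essential in $J$. We obtain $K\subset J\subset E$, where $E/K=\one$ is simple.

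If $J=K$, then $K=0$ by minimality, so $\one=E\in\cI$ and $\cI=\cC$. If $J=E$, then $E$ is projective. For $P\in\cI$, the projection $E\otimes P\to P$ splits by Lemma~\ref{lem:tensor}. Hence $\cI=\cP$.
\end{proof}

\subsection{Quasi-Hopf algebras}

Let $\cC$ be the category of finite-dimensional left modules over a finite-dimensional quasi-Hopf algebra $H$. For an algebra map $\gamma:H\to k$, let $\overline\gamma$ be its composite with the antipode. Theorem~\ref{thm:socle} says that
\begin{equation}\label{eq:qhopf}
  \Tr(\cI,\gamma)\cong\{x\in E\mid hx=\overline\gamma(h)x\text{ for all }h\in H\}^*
\end{equation}
for every extension-closed right ideal $\cI$. Thus the traces are dual to the twisted integrals in the module $E$.

Take $\cI=\cP$. Then $E=He$ for a primitive idempotent $e$ with counit $1$. A non-zero right integral $\Lambda$ satisfies $\Lambda e=\Lambda$ and $h\Lambda=\overline\mu(h)\Lambda$ \cite[Theorem 4.6]{SS20}, so it spans the socle of $E$. Hence $\mu$ is the only simple twist that admits a non-zero trace on $\cP$, and $\Tr(\cP,\mu)$ is dual to the line of right integrals. In the pivotal case, \cite[Theorem 7.5]{SS20} writes the elements of this dual line explicitly as symmetrized cointegrals. Formula \eqref{eq:qhopf} is what remains of that description on the other ideals.

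\subsection{An ideal without traces}

Closure under extensions cannot be omitted from the existence statement of Theorem~\ref{thm:socle}. In the following example, $\one=k$ is the only simple object.

\begin{proposition}\label{prop:no-trace}
Let $\operatorname{char}k=2$, $G=(\mathbb{Z}/2)^3$ and $B=\operatorname{rad}(kG)/\operatorname{soc}(kG)$. The ideal of finite-dimensional $kG$-modules generated by $B$ is proper, and $\Tr(\cI,\one)=0$ for every proper ideal $\cI$ containing $B$.
\end{proposition}
\begin{proof}
As an algebra, $kG$ is the exterior algebra of a three-dimensional space $W$, and $B=W\oplus\bigwedge^2W$. An endomorphism of $B$ induces a map $\varphi$ on the top $W$ with $w\wedge\varphi(w)=0$ for all $w$. Hence $\varphi$ is a scalar, and the endomorphism is a scalar plus a nilpotent map. Its ordinary trace is zero, as $\dim B=6$. By \eqref{eq:cyc} and \eqref{eq:ptr}, the ordinary trace vanishes on the ideal generated by $B$. This ideal is therefore proper.

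The standard sequence $0\to\Omega k\to kG\oplus B\to\Omega^{-1}k\to0$ is almost split, and the syzygy functors $\Omega^{\pm1}$ preserve almost split sequences up to projective summands \cite[Sections V.5 and X.1]{ARS95}. We obtain almost split sequences
\begin{equation*}
  0\to\Omega^2k\to E\to k\to0,\qquad 0\to k\to E'\to\Omega^{-2}k\to0,
\end{equation*}
in which $E$ and $E'$ are $\Omega B$ and $\Omega^{-1}B$ up to projective summands. Both lie in $\cI$ by Lemma~\ref{lem:ideal}. Since $k\notin\cI$, the first sequence is an $\cI$-presentation.

Every morphism $k\to E$ lands in $\Omega^2k$, because that sequence does not split. The module $\Omega^2k$ is indecomposable of dimension $17$, so no morphism $k\to\Omega^2k$ is a split monomorphism. Each of them thus factors through $E'$. Hence $N(\one)=\Hom(k,E)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Traces and the derived category}\label{sec:derived}

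\subsection{Normal complexes}

Let $\cD=D^b(\cC)$, and write $\gen{\mathcal{X}}$ for the thick subcategory of $\cD$ generated by $\mathcal{X}$. The natural functor from the stable category of $\cC$ to $\cD/\gen{\cP}$ is a triangle equivalence \cite{KV87,Ric89}. Consequently, $\gen{\cI}\cap\cC=\cI$ for every extension-closed right ideal $\cI$.

We call a bounded complex $X$ \emph{normal} if $X^i\in\cP$ for all $i\ne0$. Such a complex belongs to a thick subcategory containing $\cP$ if and only if $X^0$ does.

\begin{lemma}\label{lem:normal}
Every object of $\cD$ is isomorphic to a normal complex. The morphisms in $\cD$ between normal complexes are the homotopy classes of chain maps.
\end{lemma}
\begin{proof}
Truncating a projective resolution, we represent a given object by a bounded complex $X$ whose terms are projective except possibly $X^{-n}$, for some $n\ge0$. If $n>0$, embed $X^{-n}$ in some $Q\in\cP$. Replace $X^{-n}\to X^{-n+1}$ by its pushout $Q\to(Q\oplus X^{-n+1})/X^{-n}$. The old complex embeds in the new one with acyclic cokernel, and the exceptional term has moved one place to the right. Repeating this gives a normal complex.

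The cone of $\Hom^\bullet(X,Y)\to\mathbf{R}\Hom(X,Y)$ is acyclic if $X$ or $Y$ is a bounded complex over $\cP$. For normal $X$ and $Y$, brutal truncation therefore shows that the cone has the same cohomology as the cone for the pair $(X^0,Y^0)$. This cohomology is $\Ext^n(X^0,Y^0)$ in degrees $n\ge1$ and zero in degrees $n\le0$. Hence the map is bijective on $H^0$.
\end{proof}

\subsection{The Verdier quotient}

\begin{theorem}\label{thm:verdier}
Let $\cI$ be an extension-closed right ideal, $\cS=\gen{\cI}$, and $D\in\cC$. The natural map
\begin{equation}\label{eq:derived-coend}
  T_{\cI}(D)\to\int^{X\in\cS}\Hom_{\cD}(X,D)\otimes_k\Hom_{\cD}(\one,X)
\end{equation}
is an isomorphism. If $\cI$ is proper and $D$ is simple, then
\begin{equation*}
  \Tr(\cI,D)\cong\Hom_{\cD/\cS}(\one,D[-1])^*.
\end{equation*}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal}, the coend may be taken over the normal complexes $X$ with $X^0\in\cI$ and the homotopy classes of chain maps. For chain maps $a:\one\to X$ and $g:X\to D$, consider $[g^0,a^0]\in T_{\cI}(D)$. Since $g^0d^{-1}=0$ and $d^0a^0=0$, this element vanishes if $a$ or $g$ is null-homotopic. It also respects the relations of the coend. We thus get a left inverse of \eqref{eq:derived-coend}.

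Let $X^{\ge0}\subset X$ be the brutal truncation. The map $a$ factors through $X^{\ge0}$, and the restriction of $g$ to $X^{\ge0}$ factors through the projection $X^{\ge0}\to X^0$. Hence $[g,a]=[g^0,a^0]$ in the coend over $\cS$. This proves that \eqref{eq:derived-coend} is surjective.

Since $\cS$ is additive, the coend is the colimit of $\Hom_{\cD}(\one,X)$ over the morphisms $g:X\to D$ with $X\in\cS$. Complete each $g$ to a triangle
\begin{equation*}
  D[-1]\xrightarrow{\ s\ }Z\to X\xrightarrow{\ g\ }D.
\end{equation*}
Assume that $\cI$ is proper and $D$ is simple. Any composite $\one\to X\to D$ is zero, since otherwise it would be an isomorphism and $\one$ would belong to $\cS$. Also $\Hom_{\cD}(\one,D[-1])=0$. It follows that $\Hom_{\cD}(\one,Z)\cong\Hom_{\cD}(\one,X)$.

As $g$ varies, $s$ runs through all morphisms out of $D[-1]$ with cone in $\cS$. A morphism between two $g$'s extends to a morphism of triangles, and so does a morphism between two $s$'s. The two diagrams of vector spaces therefore have the same transition maps. The colimit of $\Hom_{\cD}(\one,Z)$ over all $s$ is $\Hom_{\cD/\cS}(\one,D[-1])$ by the calculus of fractions. Lemma~\ref{lem:coend} completes the proof.
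\end{proof}

For $\cI=\cP$, the last space is Tate cohomology in degree $-1$, and the trace on projective objects is the linear form of Tate duality.

\subsection{Finite groups}

Heidersdorf and Wenzl \cite{HW19} obtain traces by lifting a whole monoidal category to a discrete valuation ring. We use the same idea. Thanks to Theorem~\ref{thm:verdier}, it suffices to lift the underlying algebra and the unit object.

\begin{theorem}\label{thm:lift}
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$ and residue field $k$. Let $\widetilde A$ be an $\cO$-algebra and $L$ an $\widetilde A$-module, both free of finite rank over $\cO$, such that $L[\pi^{-1}]$ is projective over $\widetilde A[\pi^{-1}]$. Suppose that $\cC$ is, as a linear category, the category of finite-dimensional modules over $A=\widetilde A/\pi\widetilde A$, and that $\one\cong L/\pi L$. Then every extension-closed right ideal of $\cC$ has a non-zero modified trace.
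\end{theorem}
\begin{proof}
For $\cI=\cC$, take $E=\one$ in Theorem~\ref{thm:socle}. Let $\cI$ be proper, and put $\cS=\gen{\cI}$. Let $\widetilde\cD$ be the bounded derived category of finitely generated $\widetilde A$-modules. Restriction $\iota:\cD\to\widetilde\cD$ has the left adjoint $\rho=A\otimes^{\mathbf{L}}_{\widetilde A}(-)$. Put $\widetilde\cS=\rho^{-1}(\cS)$, a thick subcategory containing $\widetilde A$.

For an $A$-module $X$, the complex $\rho\iota X$ has cohomology $X$ in degrees $0$ and $-1$, and no other cohomology. Hence $\iota(\cI)\subset\widetilde\cS$, and so $\iota(\cS)\subset\widetilde\cS$. Both functors, together with the unit and the counit, thus descend to the Verdier quotients. Writing $\mathcal{Q}=\widetilde\cD/\widetilde\cS$ and using $\rho L=\one$, we obtain
\begin{equation*}
  \Hom_{\cD/\cS}(\one,\one[-1])\cong\Hom_{\mathcal{Q}}(L,\iota\one[-1]).
\end{equation*}
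The sequence $0\to L\xrightarrow{\pi}L\to\iota\one\to0$ gives an exact sequence
\begin{equation*}
  \Hom_{\mathcal{Q}}(L,\iota\one[-1])\to\End_{\mathcal{Q}}(L)\xrightarrow{\ \pi\ }\End_{\mathcal{Q}}(L).
\end{equation*}
We have $\End_{\mathcal{Q}}(L)\ne0$, because $\rho L=\one\notin\cS$. On the other hand, a surjection from a free module onto $L$ splits after inverting $\pi$. Thus some $\pi^N\id_L$ factors through a free module and vanishes in $\mathcal{Q}$. Multiplication by $\pi$ on $\End_{\mathcal{Q}}(L)$ is therefore not injective, and the first term of the sequence is non-zero. Now apply Theorem~\ref{thm:verdier}.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $G$ be a finite group, $\operatorname{char}k=p>0$, and let $\cC$ be the category of finite-dimensional $kG$-modules. Every extension-closed ideal $\cI$ of $\cC$ has a non-zero modified trace. If $G$ is a $p$-group and $\cI\ne\cP,\cC$, then $\Tr(\cI,\one)$ is infinite-dimensional.
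\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:lift} to a Cohen ring $\cO$ of $k$, with $\widetilde A=\cO G$ and $L=\cO$. The hypothesis holds by Maschke's theorem. For a $p$-group, $\one$ is the only simple object, so Theorem~\ref{thm:infinite} gives the second assertion.
\end{proof}

\section{Traces and local cohomology}\label{sec:local}

\subsection{Ideals defined by supports}

Write $\Hom^*(X,Y)=\bigoplus_n\Hom_{\cD}(X,Y[n])$. The cohomology ring $R=\Hom^*(\one,\one)$ is graded commutative. Its even part $R^{\mathrm{ev}}$ acts centrally on $\cD$: an element $\zeta$ of degree $|\zeta|$ gives the natural transformation $\zeta\otimes\id_X:X\to X[|\zeta|]$.

Let $\fa\subset R^{\mathrm{ev}}$ be generated by homogeneous elements $\zeta_1,\dots,\zeta_m$ of positive degree. The objects of $\cD$ on which every $\zeta_j$ is nilpotent form a thick subcategory $\cS(\fa)$. It contains $\cP$ and is stable under tensoring on the right. Hence $\cI(\fa)=\cS(\fa)\cap\cC$ is an extension-closed right ideal, and $\cS(\fa)=\gen{\cI(\fa)}$ by Lemma~\ref{lem:normal}. By \eqref{eq:derived-coend}, the space $T_{\cI(\fa)}(\one)$ is the degree zero part of the graded $R$-module
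\begin{equation*}
  \Gamma(\fa)=\int^{X\in\cS(\fa)}\Hom_{\cD}(X,\one)\otimes_k\Hom^*(\one,X).
\end{equation*}
We write $H^i_{\fa}(R)$ for local cohomology, that is, for the cohomology of the \v{C}ech complex $\bigotimes_j(R\to R[\zeta_j^{-1}])$. A subscript denotes the degree inherited from $R$.

Suppose that $R$ is finitely generated and $V\subset\operatorname{Proj}R^{\mathrm{ev}}$ is closed under specialization. We let $\cI_V$ be the directed union of the $\cI(\fa)$ for which the zero locus of $\fa$ lies in $V$. It consists of the objects with cohomological support in $V$. We write $H^i_V(R)$ for the corresponding colimit of the $H^i_{\fa}(R)$.

\subsection{Koszul towers}

We compute $\Gamma(\fa)$ by Koszul objects, as in \cite{Ric97,BIK08}. Fix a central action of $R^{\mathrm{ev}}$ on $\gen{\one}$ that is the tautological one on $\one$. It may be the action above, but we shall need a second choice as well. By naturality, any such action induces the usual $R^{\mathrm{ev}}$-module structure on $\Hom^*(\one,Y)$.

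A \emph{Koszul tower} consists of sequences $\kappa^j_1\to\kappa^j_2\to\cdots$ in $\gen{\one}$, for $0\le j\le m$, constructed as follows. We take $\kappa^0_a=\one$, with identity transition maps. For $j\ge1$, we choose triangles
\begin{equation*}
  \kappa^j_a\to\kappa^{j-1}_a\xrightarrow{\ \zeta_j^a\ }\kappa^{j-1}_a[a|\zeta_j|]\to\kappa^j_a[1].
\end{equation*}
If $u:\kappa^{j-1}_a\to\kappa^{j-1}_{a+1}$ is the transition map, we complete the pair $(u,\zeta_ju)$ to a morphism of triangles. This defines $\kappa^j_a\to\kappa^j_{a+1}$.

For $X\in\cD$, put $M_j(X)=\varinjlim_a\Hom^*(X,\kappa^j_a)$. The triangles give long exact sequences of $R^{\mathrm{ev}}$-modules
\begin{equation}\label{eq:tower}
  \cdots\to M_j(X)\to M_{j-1}(X)\to M_{j-1}(X)[\zeta_j^{-1}]\to M_j(X)[1]\to\cdots.
\end{equation}

\begin{lemma}\label{lem:tower}
The objects $\kappa^m_a$ belong to $\cS(\fa)$, and the morphisms $\kappa^m_a\to\one$ induce an isomorphism $M_m(\one)\cong\Gamma(\fa)$.
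\end{lemma}
\begin{proof}
By induction on $j$, the module $\Hom^*(\one,\kappa^j_a)$ is annihilated by powers of $\zeta_1,\dots,\zeta_j$. Thus, for the action by tensor product, $\Hom^*(X,\kappa^m_a)$ is $\fa$-torsion when $X=\one$, and hence for all $X\in\gen{\one}$. Taking $X=\kappa^m_a$ shows that $\kappa^m_a\in\cS(\fa)$.

If $X\in\cS(\fa)$, then $M_0(X)=\Hom^*(X,\one)$ is $\fa$-torsion. By \eqref{eq:tower} and induction, each map $M_j(X)\to M_{j-1}(X)$ is an isomorphism. Therefore $\Hom_{\cD}(-,\one)\cong\varinjlim_a\Hom_{\cD}(-,\kappa^m_a)$ on $\cS(\fa)$. Substitute this into the definition of $\Gamma(\fa)$ and apply the Yoneda lemma.
\end{proof}

Let $\mathrm{Perf}(R)$ be the category of perfect dg modules over $R$, where $R$ has zero differential. We call $\cC$ \emph{formal} if there is a triangle equivalence $\mathrm{Perf}(R)\to\gen{\one}$ that sends $R$ to $\one$ and induces the identity of $R$. By \cite{Kel94}, this holds if the dg algebra $\mathbf{R}\Hom(\one,\one)$ is formal.

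In particular, $\cC$ is formal if the block of $\one$ is the module category of a finite-dimensional Koszul algebra. Indeed, the dg algebra then has a model with a weight grading whose part of weight $j$ has cohomology only in degree $j$. Applying the truncation $\tau_{\le j}$ in weight $j$ gives a quasi-isomorphic subalgebra, which maps quasi-isomorphically onto $R$.

\begin{theorem}\label{thm:local}
Suppose that $\zeta_1,\dots,\zeta_m$ is a regular sequence on $R$, or that $\cC$ is formal. Then $\Gamma(\fa)\cong\bigoplus_iH^i_{\fa}(R)[-i]$, and hence
\begin{equation*}
  \Tr(\cI(\fa),\one)\cong\Big(\bigoplus_iH^i_{\fa}(R)_{-i}\Big)^*.
\end{equation*}
If $\cC$ is formal and $R$ is finitely generated, the same formula holds with $\cI_V$ and $H^i_V(R)$, for every $V$ closed under specialization.
\end{theorem}
\begin{proof}
Suppose that the sequence is regular, and put $\fa_j=(\zeta_1,\dots,\zeta_j)$. The local cohomology of $R$ with respect to $\fa_j$ is concentrated in cohomological degree $j$. Moreover, there are exact sequences
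\begin{equation*}
  0\to H^{j-1}_{\fa_{j-1}}(R)\to H^{j-1}_{\fa_{j-1}}(R)[\zeta_j^{-1}]\to H^j_{\fa_j}(R)\to0.
\end{equation*}
By \eqref{eq:tower} and induction, $M_j(\one)\cong H^j_{\fa_j}(R)[-j]$. Lemma~\ref{lem:tower} gives the result.

Suppose that $\cC$ is formal. We identify $\gen{\one}$ with $\mathrm{Perf}(R)$ and let $R^{\mathrm{ev}}$ act by multiplication. The Koszul complexes $\bigotimes_{i\le j}(R\xrightarrow{\zeta_i^a}R[a|\zeta_i|])$, regarded as dg modules, form a Koszul tower. For $j=m$, their colimit is the \v{C}ech complex. Hence $M_m(\one)\cong\bigoplus_iH^i_{\fa}(R)[-i]$, and Lemma~\ref{lem:tower} applies again.

It remains to check that this isomorphism is natural in $\fa$. If $\fb\subset\fa$, extend a generating sequence of $\fb$ to one of $\fa$. The projection between the two Koszul complexes commutes with their maps to $R$. It therefore induces the natural map $\Gamma(\fa)\to\Gamma(\fb)$, as well as the natural map on local cohomology. The case $\fb=\fa$, together with reordering of the generators, shows that the isomorphism does not depend on the generators. We may now pass to the colimit over $\fa$.
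\end{proof}

\subsection{Small quantum groups}

Let $R$ be finitely generated. We write $\cI_r$ for the directed union of the ideals $\cI(\fa)$ with $\dim R^{\mathrm{ev}}/\fa\le r$. It consists of the objects whose support variety has dimension at most $r$. The following result does not require formality.

\begin{theorem}\label{thm:parity}
Suppose that $k$ is infinite and that $R$ is a Cohen--Macaulay ring of Krull dimension $n$, generated by finitely many elements of degree $2$. Let $0<r<n$. Then $\Tr(\cI_r,\one)$ is zero if $n-r$ is odd, and is infinite-dimensional if $n-r$ is even.
\end{theorem}
\begin{proof}
Put $c=n-r$. Every proper homogeneous ideal of height at least $c$ contains a homogeneous regular sequence of length $c$. Hence $T_{\cI_r}(\one)$ is the directed colimit of the spaces $T_{\cI(\fa)}(\one)$, where $\fa=(\zeta_1,\dots,\zeta_c)$ is generated by such a sequence. By Theorem~\ref{thm:local}, these spaces are $H^c_{\fa}(R)_{-c}$. They vanish for odd $c$, because $R$ is concentrated in even degrees.

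Let $c$ be even. Since $r>0$, there is $\theta\in R$ of degree $2$ that is a non-zero-divisor on $R/\fa$. For $a\ge1$, consider the \v{C}ech class
\begin{equation*}
  \frac{\theta^{e}}{\zeta_1^a\zeta_2\cdots\zeta_c}\in H^c_{\fa}(R)_{-c},
  \qquad 2e=a|\zeta_1|+|\zeta_2|+\dots+|\zeta_c|-c.
\end{equation*}
It is annihilated by $\zeta_1^a$. It is not annihilated by $\zeta_1^{a-1}$, since $y\mapsto y/(\zeta_1\cdots\zeta_c)$ embeds $R/\fa$ in $H^c_{\fa}(R)$. These classes are thus linearly independent.

It remains to show that $\Gamma(\fa)\to\Gamma(\fb)$ is injective if $\fb\subset\fa$ are both generated by regular sequences of length $c$. The minimal primes of $\fa$ are among those of $\fb$. Choose a homogeneous element $\eta$ that lies in all the other minimal primes of $\fb$ and in no minimal prime of $\fa$. Then $\eta\fa\subset\sqrt{\fb}$.

Form a Koszul tower for the sequence $\xi_1,\dots,\xi_{2c}$ consisting of the generators of $\fb$ followed by those of $\fa$. By Lemma~\ref{lem:tower}, our map is $M_{2c}(\one)\to M_c(\one)$. For $j>c$, the module $M_{j-1}(\one)$ is $\fb$-torsion, so it vanishes after inverting $\eta\xi_j$. By \eqref{eq:tower}, our map becomes an isomorphism after inverting $\eta$. By unmixedness, $\eta$ is a non-zero-divisor on each $R/(\zeta_1^a,\dots,\zeta_c^a)$, and hence on $\Gamma(\fa)\cong H^c_{\fa}(R)[-c]$. The map is therefore injective.
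\end{proof}

Let $\mathfrak{g}$ be a complex simple Lie algebra with nilpotent cone $\mathcal{N}$. Let $q\in\mathbb{C}$ be a root of unity whose order is odd, greater than the Coxeter number, and prime to $3$ in type $G_2$. Recall that a module has complexity at most $r$ if the $j$-th term of its minimal projective resolution has dimension $O(j^{r-1})$.

\begin{corollary}\label{cor:quantum}
Let $0<r<\dim\mathcal{N}$. The space of modified traces on the ideal of $u_q(\mathfrak{g})$-modules of complexity at most $r$ is zero if $r$ is odd, and is infinite-dimensional if $r$ is even.
\end{corollary}
\begin{proof}
By Ginzburg and Kumar \cite{GK93}, we have $R\cong\mathbb{C}[\mathcal{N}]$, with linear functions in degree $2$. By Kostant \cite{Kos63}, $\mathcal{N}$ is a complete intersection whose dimension is the number of roots, an even number. The complexity of a module is the dimension of its support variety \cite[Proposition 2.3]{FW10}. Thus Theorem~\ref{thm:parity} applies.
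\end{proof}

\subsection{Symplectic fermions}

Let $\operatorname{char}k=0$, and let $W$ be a vector space of dimension $n$. We assume that the block of $\one$ in $\cC$ is the module category of $\bigwedge W\rtimes\mathbb{Z}/2$, where $\mathbb{Z}/2$ acts on $W$ by $-1$. This covers the Nichols Hopf algebras. For $n=2N$, it also covers the quasi-Hopf algebra of $N$ pairs of symplectic fermions \cite{FGR17,BGR23}.

This algebra is Koszul, so $\cC$ is formal. The ring $R$ is the even part of $S=\mathrm{Sym}(W^*)=k[x_1,\dots,x_n]$, where $|x_j|=1$. Thus $\operatorname{Proj}R=\mathbb{P}^{n-1}$, and Theorem~\ref{thm:local} gives
\begin{equation}\label{eq:fermions}
  \Tr(\cI_V,\one)\cong\Big(\bigoplus_{i\text{ even}}H^i_V(S)_{-i}\Big)^*
\end{equation}
for every $V\subset\mathbb{P}^{n-1}$ closed under specialization.

Let $\fm=(x_1,\dots,x_n)$. The next lemma belongs to the theory of Eulerian $D$-modules of Ma and Zhang \cite{MZ14}; see \cite{Put17,Put24} for results of this kind. We include a proof of the form we need.

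\begin{lemma}\label{lem:euler}
Let $V\ne\mathbb{P}^{n-1}$, $M=H^i_V(S)$ and $d>-n$. If $M$ is $\fm$-torsion, then $M_d=0$. Otherwise $M_d$ is infinite-dimensional.
\end{lemma}
\begin{proof}
The \v{C}ech complex shows that $M$ is a graded module over the Weyl algebra. The operator $\sum_jx_j\partial_j$ acts on $M_e$ by $e$, so $\sum_j\partial_jx_j$ acts by $e+n$. A non-zero homogeneous element annihilated by $\fm$ thus has degree $-n$. It follows that $M_d$ contains no non-zero $\fm$-torsion element. This proves the first assertion.

Suppose that $M_d$ is finite-dimensional. Every element of $M$ is annihilated by a non-zero polynomial, so the annihilator of $M_d$ is a non-zero homogeneous ideal. It is stable under the derivations $x_l\partial_j$, because these preserve $M_d$. Each $S_e$ is an irreducible $\mathfrak{gl}_n$-module, so the annihilator contains a power of $\fm$. By the previous paragraph, $M_d=0$.

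If $M_{e-1}=0$ and $y\in M_e$, then $\partial_jy=0$ for all $j$. The annihilator of $y$ is then a non-zero ideal stable under all $\partial_j$, and so $y=0$. By induction, $M_e=0$ for all $e\ge d$. Hence $M$ is $\fm$-torsion.
\end{proof}

\begin{theorem}\label{thm:fermions}
Let $V\subset\mathbb{P}^{n-1}$ be a non-empty proper subset closed under specialization. If the local cohomology sheaf $\mathcal{H}^i_V(\cO_{\mathbb{P}^{n-1}})$ is non-zero for some even $i$, then $\Tr(\cI_V,\one)$ is infinite-dimensional. Otherwise it is zero.

In particular, suppose that $V$ is closed. The space is infinite-dimensional if $V$ has an irreducible component of even codimension. It is zero if $V$ is a local complete intersection all of whose components have odd codimension.
\end{theorem}
\begin{proof}
The sheaf in question is the one associated with $H^i_V(S)$. It vanishes if and only if this module is $\fm$-torsion. Since $V\ne\emptyset$, we have $H^i_V(S)=0$ for $i\ge n$, by the vanishing theorems of Grothendieck and Hartshorne--Lichtenbaum \cite{Har68}. For $i<n$, apply Lemma~\ref{lem:euler} with $d=-i$ to the terms of \eqref{eq:fermions}. This proves the first assertion.

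The sheaf $\mathcal{H}^c_V(\cO_{\mathbb{P}^{n-1}})$ is non-zero at the generic point of a component of codimension $c$. Where $V$ is a complete intersection of codimension $c$, the sheaves with $i\ne c$ vanish. This proves the rest.
\end{proof}

For one pair of symplectic fermions, none of these ideals has a non-zero modified trace. For $N\ge2$ pairs, every closed subvariety of positive even codimension gives an ideal with infinitely many linearly independent ones. This agrees with the fact that the intermediate traces of \cite{BGR23} first appear at $N=2$.

\subsection{Remarks}

\subsubsection{Two-sided traces and skein modules}

In a ribbon category, a right modified trace is two-sided \cite{GPV13}. The traces obtained above for ribbon categories therefore define link invariants. If $\cC$ is pivotal and $\cI$ is two-sided, then $\Tr(\cI,\one)$ is the dual of the $\cI$-admissible skein module of the disc \cite[Theorem 3.1]{CGP23}. Our results show that this module can be infinite-dimensional even when $\cC$ is finite.

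\subsubsection{Open questions}

Theorem~\ref{thm:infinite} concerns all simple twists together. For two-sided extension-closed ideals other than $\cP$ and $\cC$, every space of untwisted traces computed in this paper is either zero or infinite-dimensional. We do not know whether this holds in every finite tensor category. In particular, for a general finite group, Corollary~\ref{cor:groups} proves that the space is non-zero but not that it is infinite-dimensional. We also do not know whether Theorem~\ref{thm:infinite} holds for one-sided ideals.

\begin{thebibliography}{EGNO15}

\bibitem[ARS95]{ARS95}
M.~Auslander, I.~Reiten and S.~O. Smal{\o}.
\newblock {\em Representation theory of Artin algebras}.
\newblock Cambridge University Press, 1995.

\bibitem[BBG21]{BBG21}
A.~Beliakova, C.~Blanchet and A.~M. Gainutdinov.
\newblock Modified trace is a symmetrised integral.
\newblock {\em Selecta Math.}, 27, 2021. {\tt arXiv:1801.00321}.

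\bibitem[BGR20]{BGR20}
J.~Berger, A.~M. Gainutdinov and I.~Runkel.
\newblock Modified traces for quasi-Hopf algebras.
\newblock {\em J. Algebra}, 548:96--119, 2020.

\bibitem[BGR23]{BGR23}
J.~Berger, A.~M. Gainutdinov and I.~Runkel.
\newblock Non-semisimple link and manifold invariants for symplectic fermions.
\newblock {\tt arXiv:2307.06069}.

\bibitem[BIK08]{BIK08}
D.~Benson, S.~B. Iyengar and H.~Krause.
\newblock Local cohomology and support for triangulated categories.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 41, 2008.

\bibitem[BJK26]{BJK26}
R.~P. Bakshi, M.~Jubeir and Q.~T. Kolt.
\newblock Two non-semisimple quantum invariants of lens spaces.
\newblock {\tt arXiv:2610.19355}.

\bibitem[CGP23]{CGP23}
F.~Costantino, N.~Geer and B.~Patureau-Mirand.
\newblock Admissible skein modules.
\newblock {\tt arXiv:2302.04493}.

\bibitem[CP96]{CP96}
J.~F. Carlson and C.~Peng.
\newblock Relative projectivity and ideals in cohomology rings.
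\newblock {\em J. Algebra}, 183:929--948, 1996.

\bibitem[EGNO15]{EGNO15}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik.
\newblock {\em Tensor categories}.
\newblock American Mathematical Society, 2015.

\bibitem[ET01]{ET01}
P.~C. Eklof and J.~Trlifaj.
\newblock How to make Ext vanish.
\newblock {\em Bull. London Math. Soc.}, 33:41--51, 2001.

\bibitem[FG18]{FG18}
A.~F. Fontalvo Orozco and A.~M. Gainutdinov.
\newblock Module traces and Hopf group-coalgebras.
\newblock {\tt arXiv:1809.01122}.

\bibitem[FGR17]{FGR17}
V.~Farsad, A.~M. Gainutdinov and I.~Runkel.
\newblock The symplectic fermion ribbon quasi-Hopf algebra and the $SL(2,\mathbb{Z})$-action on its centre.
\newblock {\tt arXiv:1706.08164}.

\bibitem[FW10]{FW10}
J.~Feldvoss and S.~Witherspoon.
\newblock Support varieties and representation type of small quantum groups.
\newblock {\em Int. Math. Res. Not.}, 2010. {\tt arXiv:0910.1383}.

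\bibitem[GK93]{GK93}
V.~Ginzburg and S.~Kumar.
\newblock Cohomology of quantum groups at roots of unity.
\newblock {\em Duke Math. J.}, 69:179--198, 1993.

\bibitem[GKP11]{GKP11}
N.~Geer, J.~Kujawa and B.~Patureau-Mirand.
\newblock Generalized trace and modified dimension functions on ribbon categories.
\newblock {\em Selecta Math.}, 17, 2011. {\tt arXiv:1001.0985}.

\bibitem[GKP13]{GKP13}
N.~Geer, J.~Kujawa and B.~Patureau-Mirand.
\newblock Ambidextrous objects and trace functions for nonsemisimple categories.
\newblock {\em Proc. Amer. Math. Soc.}, 141, 2013. {\tt arXiv:1106.4477}.

\bibitem[GKP22]{GKP22}
N.~Geer, J.~Kujawa and B.~Patureau-Mirand.
\newblock M-traces in (non-unimodular) pivotal categories.
\newblock {\em Algebr. Represent. Theory}, 25, 2022. {\tt arXiv:1809.00499}.

\bibitem[GPV13]{GPV13}
N.~Geer, B.~Patureau-Mirand and A.~Virelizier.
\newblock Traces on ideals in pivotal categories.
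\newblock {\em Quantum Topol.}, 4:91--124, 2013.

\bibitem[Har68]{Har68}
R.~Hartshorne.
\newblock Cohomological dimension of algebraic varieties.
\newblock {\em Ann. of Math.}, 88:403--450, 1968.

\bibitem[HW19]{HW19}
T.~Heidersdorf and H.~Wenzl.
\newblock Generalized negligible morphisms and their tensor ideals.
\newblock {\tt arXiv:1912.09457}.

\bibitem[Kel94]{Kel94}
B.~Keller.
\newblock Deriving DG categories.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 27:63--102, 1994.

\bibitem[Kos63]{Kos63}
B.~Kostant.
\newblock Lie group representations on polynomial rings.
\newblock {\em Amer. J. Math.}, 85:327--404, 1963.

\bibitem[KV87]{KV87}
B.~Keller and D.~Vossieck.
\newblock Sous les cat\'egories d\'eriv\'ees.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 305:225--228, 1987.

\bibitem[MZ14]{MZ14}
L.~Ma and W.~Zhang.
\newblock Eulerian graded $D$-modules.
\newblock {\em Math. Res. Lett.}, 21, 2014. {\tt arXiv:1210.8402}.

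\bibitem[Put17]{Put17}
T.~J. Puthenpurakal.
\newblock Graded components of local cohomology modules.
\newblock {\tt arXiv:1701.01270}.

\bibitem[Put24]{Put24}
T.~J. Puthenpurakal.
\newblock Graded components of local cohomology modules over polynomial rings.
\newblock {\tt arXiv:2411.13090}.

\bibitem[Ric89]{Ric89}
J.~Rickard.
\newblock Derived categories and stable equivalence.
\newblock {\em J. Pure Appl. Algebra}, 61:303--317, 1989.

\bibitem[Ric97]{Ric97}
J.~Rickard.
\newblock Idempotent modules in the stable category.
\newblock {\em J. London Math. Soc.}, 56:149--170, 1997.

\bibitem[RST24]{RST24}
I.~Runkel, C.~Schweigert and Y.~H. Tham.
\newblock Excision for spaces of admissible skeins.
\newblock {\tt arXiv:2407.09302}.

\bibitem[SS20]{SS20}
T.~Shibata and K.~Shimizu.
\newblock Categorical aspects of cointegrals on quasi-Hopf algebras.
\newblock {\em J. Algebra}, 564, 2020.

\bibitem[SS23]{SS23}
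T.~Shibata and K.~Shimizu.
\newblock Modified traces and the Nakayama functor.
\newblock {\em Algebr. Represent. Theory}, 26, 2023. {\tt arXiv:2103.13702}.

\bibitem[SW23]{SW23}
C.~Schweigert and L.~Woike.
\newblock The trace field theory of a finite tensor category.
\newblock {\em Algebr. Represent. Theory}, 26, 2023. {\tt arXiv:2103.15772}.

\end{thebibliography}

\end{document}
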